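# Exact backprojection inversion of mixed photoacoustic data on every convex domain, in half the time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dreier and Haltmeier recover the initial pressure of a wave from boundary data on $(0,T)$ when $T\ge\operatorname{diam}\Omega$. Their formula has an error term unless $\Omega$ is an ellipsoid, and it covers mixed data only on balls. We give exact backprojection series for every bounded convex domain, every dimension, every bounded variable mixing coefficient and every $T>\frac12\operatorname{diam}\Omega$. This time threshold is optimal for stable inversion, and the convergence rates are explicit. In the plane we prove that the error operator of the universal backprojection formula is bounded on $L^2(\Omega)$ by an absolute constant. The planar convergence rates are therefore independent of the shape of the domain.

## 1. Introduction

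Let $n\ge2$ and let $\Omega\subset\mathbb R^n$ be bounded, open and convex, with diameter $D$ and outer normal $\nu$. No smoothness is assumed. Initial data are real, and $\|\cdot\|$ is the $L^2$ norm.

For $f\in C_c^\infty(\Omega)$, let $v_f$ solve the free wave equation with data $(0,f)$. Then $u_f=\partial_tv_f$ has data $(f,0)$. Given a real $\alpha\in L^\infty(\partial\Omega)$, the *mixed data* are
$$Mf=(\partial_\nu u_f+\alpha u_f)|_{\partial\Omega\times(0,\infty)}.$$
The data $au+b\partial_\nu u$ of [1] correspond to the constant $\alpha=a/b$.

The backprojection used in [1, 2] is
$$Bg(x)=\begin{cases}\dfrac{2(-1)^{\frac{n-2}2}}{(2\pi)^{n/2}}\displaystyle\int_{\partial\Omega}\int_{|x-y|}^\infty\frac{(\partial_tt^{-1})^{\frac{n-2}2}g(y,t)}{\sqrt{t^2-|x-y|^2}}\,dt\,d\sigma(y),&n\text{ even},\\[3mm] \dfrac{(-1)^{\frac{n-3}2}}{(2\pi)^{(n-1)/2}}\displaystyle\int_{\partial\Omega}\big((t^{-1}\partial_t)^{\frac{n-3}2}t^{-1}g\big)(y,|x-y|)\,d\sigma(y),&n\text{ odd}.\end{cases}\tag{1}$$
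By the Poisson–Kirchhoff formula,
$$\langle Bg,h\rangle=2\int_0^\infty\!\!\int_{\partial\Omega}g\,v_h\,d\sigma\,dt.\tag{2}$$
This also defines $Bg$ as a distribution when $g$ is not smooth in $t$.

### 1.1 Known results

If $T\ge D$, then $BMf$ can be computed from the data on $(0,T)$. For odd $n$ this is clear from (1). For even $n$, Dreier and Haltmeier [1] show that the inner integral in (1) equals
$$\frac2\pi\,\mathrm{p.v.}\!\int_0^T\frac{r}{r^2-|x-y|^2}\int_0^r\frac{(\partial_tt^{-1})^{\frac{n-2}2}g(y,t)}{\sqrt{r^2-t^2}}\,dt\,dr.\tag{3}$$
Their computation is made at fixed $y$, for both $u_f$ and $\partial_\nu u_f$, so it applies to $g=Mf$. Exchanging the integrals gives their kernel $k_T(r_1,r_2)$. (The numerator in its arctangent should read $\sqrt{T^2-r_2^2}$.)

Their main theorem states that for smooth convex $\Omega$, $\alpha=0$ and $T\ge D$,
$$f=BMf-\mathcal K_\Omega f.\tag{4}$$
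Here $\mathcal K_\Omega$ is the error operator of Natterer [3] and Haltmeier [4]. It vanishes for ellipsoids [3, 4], and Agranovsky and Kunyansky [5] proved that it vanishes only for ellipsoids. The paper [1] also gives a Dirichlet analogue. For $\alpha\neq0$ it proves $f=BMf$ when $\Omega$ is a ball and $\alpha$ is constant. A series formula for balls is in [6].

For Dirichlet data, shorter times are known to suffice.

- Time $D/2$ gives uniqueness [7].
- Time reversal gives a convergent Neumann series for $T>D/2$ [8]. Each term requires solving a boundary value problem, and the rate is not explicit.
- Do and Kunyansky [9] give an exact formula for $T=D/2$. Its kernel comes from a scattering problem and is explicit for balls. See also [10].

Mixed data can be converted to Dirichlet data by solving an exterior problem, so qualitative uniqueness is not at issue here. What is new is exact inversion by free-space integrals alone, with quantitative and uniform bounds.

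### 1.2 Results

Put $\beta=\|\max(\alpha,0)\|_\infty$ and define
$$\rho(t)=\frac2T\Big(1-\frac tT\Big)_+e^{-4\beta t},\qquad w(t)=\int_t^\infty\rho,\qquad B_Tg=B\Big(\partial_t\Big[w(t)\int_0^tg(\cdot,t')\,dt'\Big]\Big).\tag{5}$$
The operator $B_T$ uses $g$ only on $(0,T)$. If $\alpha\le0$, then $w=(1-t/T)_+^2$.

Call an open set $U\subset\Omega$ *admissible* if $n=2$ or if $\delta:=\operatorname{dist}(U,\partial\Omega)>0$. Every $f\in C_c^\infty(\Omega)$ is supported in an admissible set. In the plane, $U=\Omega$ is admissible. All backprojections below are restricted to $U$.

**Theorem 1 (half time).** *Let $U$ be admissible and $T>0$. Then $A=B_TM$ extends to a bounded operator on $L^2(U)$ with $\|A\|\le L$, where one may take*
$$L=\frac4{3\delta}\Big(\frac{2D}\delta\Big)^n\big(4D+T^2\|\alpha\|_\infty\big)\ \text{ if }\delta>0,\qquad L=C(1+T\|\alpha\|_\infty)^2\ \text{ if }n=2,$$
*and $C$ is an absolute constant. Let $f\in C_c^\infty(U)$ and $g=Mf$.*

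*(a) If $T>D/2$, then*
$$\langle Af,f\rangle\ge c\|f\|^2,\qquad c=\tfrac12e^{-4\beta T}\Big(1-\frac D{2T}\Big)^2.$$
*With $\mu=c/L^2$,*
$$\boxed{\,f=\mu\sum_{j=0}^\infty(I-\mu A)^jB_Tg=\int_0^\infty e^{-sA}B_Tg\,ds\,}\tag{6}$$
*in $L^2(U)$. The error after $J$ terms is at most $(1-c^2/L^2)^{J/2}\|f\|$. The error of the integral over $(0,S)$ is at most $e^{-cS}\|f\|$.*

*(b) If $T=D/2$, then $f=\lim_{\varepsilon\downarrow0}\int_0^\infty e^{-\varepsilon s}e^{-sA}B_Tg\,ds$ in $L^2(U)$.*

*(c) If $T<D/2$, there are smooth $f_k$, supported in a fixed ball compactly contained in $\Omega$, with $\|f_k\|=1$ and $Mf_k\to0$ uniformly on $\partial\Omega\times[0,T]$, together with all time derivatives.*

The constant $c$ depends only on $T/D$ and $\beta T$. It does not depend on $n$, on $U$, or on the shape of $\Omega$. The next theorem concerns the Dreier–Haltmeier operator itself.

**Theorem 2 (removing the error term).** *Let $U$ be admissible and $T\ge D$. Then $BM=I+K$, where $K$ is bounded and skew-adjoint on $L^2(U)$. For $f\in C_c^\infty(U)$, $g=Mf$ and any $k\ge\|K\|$,*
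$$\|f\|\le\|Bg\|,\qquad f=\frac1{1+k^2}\sum_{j=0}^\infty\Big(I-\frac{BM}{1+k^2}\Big)^jBg.$$
*The error after $J$ terms is at most $(k^2/(1+k^2))^{J/2}\|f\|$. For every bounded convex $\Omega\subset\mathbb R^2$,*
$$\|K\|_{L^2(\Omega)\to L^2(\Omega)}\le37+\tfrac14\|\alpha\|_{L^1(\partial\Omega)}.\tag{7}$$

For $\alpha=0$ we have $K=\mathcal K_\Omega$. So the integral equation (4) is always uniquely solvable in $L^2(U)$, and $\|\mathcal K_\Omega\|\le37$ in the plane. The constant is not optimized.

**Proposition 3 (closed form on ellipsoids).** *Let $\Omega$ be an ellipsoid centred at $0$, and let $\alpha$ be continuous. Then $f=BMf$ for all $f\in C_c^\infty(\Omega)$ if and only if $\alpha(y)$ is a constant multiple of $\nu(y)\cdot y$.*

This extends the mixed-data formula of [1] from balls to ellipsoids. It also shows that for constant $\alpha\ne0$, the single backprojection fails on every non-spherical ellipsoid.

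Theorems 1 and 2 also hold for Dirichlet data; see the end of Section 5. For $n\ge3$ the step size in our series depends on $\delta$, and we do not know whether this can be avoided.

## 2. Energy flux and coercivity

For a weight $w$ and $f,h\in C_c^\infty(\Omega)$, set
$$Q_w(f,h)=-2\int_0^\infty\!\!\int_{\partial\Omega}w(t)\,u_h\,(\partial_\nu+\alpha)v_f\,d\sigma\,dt.$$
On $\overline\Omega\times[2D,\infty)$, the function $v_f$ is a constant multiple of $\int(t^2-|x-x'|^2)^{(1-n)/2}f(x')\,dx'$. The constant is zero for odd $n$. Hence
$$|\partial^\gamma v_f|\le C_\gamma t^{1-n-|\gamma|}\|f\|_{L^1}\quad\text{on }\overline\Omega\times[2D,\infty).\tag{8}$$
Integrating by parts in (2) gives $\langle BMf,h\rangle=Q_1(f,h)$. For the weight in (5) it gives $\langle B_TMf,h\rangle=Q_w(f,h)$.

Write $v=v_f$ and $E(t)=\int_{\mathbb R^n\setminus\Omega}(v_t^2+|\nabla v|^2)\,dx$. The total energy is $\|f\|^2$. The divergence theorem gives
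$$\frac d{dt}\Big(E(t)-\int_{\partial\Omega}\alpha v^2\,d\sigma\Big)=-2\int_{\partial\Omega}v_t(\partial_\nu+\alpha)v\,d\sigma.\tag{9}$$
The bracket vanishes at $t=0$. By (8), it tends to $\|f\|^2$ as $t\to\infty$. Thus
$$Q_1(f,f)=\|f\|^2\qquad\text{for every }\alpha.\tag{10}$$

The next lemma says that the energy spends, on average, time at most $D/2$ in $\Omega$. Its proof uses the Lax–Phillips translation representation [11] and, as in [9], the evenness of the Radon transform.

**Lemma 4.** $\displaystyle\int_0^\infty\big(\|f\|^2-E(t)\big)\,dt\le\frac D2\|f\|^2.$

*Proof.* Let $H(\omega)=\sup_{x\in\Omega}x\cdot\omega$, and use the convention $\hat f(\xi)=\int fe^{-ix\cdot\xi}dx$. For $V=(V_0,V_1)\in L^2(\mathbb R^n;\mathbb R\times\mathbb R^n)$, define $\mathcal RV(s,\omega)$ on $\mathbb R\times S^{n-1}$ by its Fourier transform in $s$:
$$\widehat{\mathcal RV}(\lambda,\omega)=2^{-1/2}(2\pi)^{\frac{1-n}2}(-i\lambda)^{\frac{n-1}2}\big(\hat V_0-\omega\cdot\hat V_1\big)(\lambda\omega).$$
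The power is the principal branch. We need three properties.

1. By Plancherel and the parallelogram law,
$$\|\mathcal RV\|^2=(2\pi)^{-n}\int\Big(|\hat V_0|^2+\Big|\frac\xi{|\xi|}\cdot\hat V_1\Big|^2\Big)d\xi\le\|V\|^2.$$
2. If $V$ is supported in $\overline\Omega$, then $e^{i\lambda H(\omega)}\widehat{\mathcal RV}$ is holomorphic and polynomially bounded in $\operatorname{Im}\lambda>0$. By Paley–Wiener, $\mathcal RV=0$ for $s>H(\omega)$.
3. For $V(t)=(v_t,\nabla v)(t)$, the last factor in the definition equals $e^{-it\lambda}\hat f(\lambda\omega)$. Hence $\mathcal RV(t)(s,\omega)=G(s-t,\omega)$, where $G=\mathcal R(f,0)$ and $\|G\|=\|f\|$.

Apply property 2 to $1_\Omega V(t)$ and property 1 to $(1-1_\Omega)V(t)$. This gives
$$E(t)\ge\iint_{s>H(\omega)-t}|G|^2\,ds\,d\omega.\tag{11}$$
Since $G=0$ for $s>H(\omega)$, it follows that
$$\int_0^\infty(\|f\|^2-E)\,dt\le\iint(H(\omega)-s)|G|^2\,ds\,d\omega.$$
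Up to a constant, $G$ is a one-sided derivative of order $(n-1)/2$ of the Radon transform of $f$. So it is smooth and $O(|s|^{-(n+1)/2})$. Parseval's formula gives, with a constant $C_n$,
$$\int|G|^2ds=C_n\!\int|\lambda|^{n-1}|\hat f(\lambda\omega)|^2d\lambda,\qquad\int s|G|^2ds=-C_n\!\int|\lambda|^{n-1}\operatorname{Im}\big(\bar{\hat f}\,\omega\cdot\nabla\hat f\big)(\lambda\omega)\,d\lambda.$$
The first expression is even in $\omega$ and the second is odd. We may therefore replace $H(\omega)-s$ by $\frac12(H(\omega)+H(-\omega))$, which is at most $D/2$. ∎

An exponential weight now absorbs the term containing $\alpha$. Such weights are standard for retarded potentials [12].

**Lemma 5.** *For the weight in (5), $Q_w(f,f)\ge\frac12\int_0^T\rho E\,dt$. If $T>D/2$, the right side is at least $c\|f\|^2$.*

*Proof.* By (9),
$$Q_w(f,f)=\int_0^T\rho\Big(E-\int_{\partial\Omega}\alpha v^2\,d\sigma\Big)dt.$$
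Convexity gives the trace inequality
$$\int_{\partial\Omega}v^2\,d\sigma\le2\int_{\mathbb R^n\setminus\Omega}|v||\nabla v|\,dx.$$
For smooth $\Omega$, this follows by integrating along outer normals, since $(y,r)\mapsto y+r\nu(y)$ is injective with Jacobian at least $1$. The general case follows by approximation with smooth convex bodies, whose surface measures converge weakly.

Let $\|\cdot\|_\rho$ be the norm of $L^2((\mathbb R^n\setminus\Omega)\times(0,T),\rho\,dx\,dt)$. We have $-\rho'\ge4\beta\rho$, $\rho(T)=0$ and $v(\cdot,0)=0$. Therefore
$$4\beta\|v\|_\rho^2\le-\iint\rho'v^2=2\iint\rho\,vv_t\le2\|v\|_\rho\|v_t\|_\rho.$$
Consequently
$$\int_0^T\rho\int_{\partial\Omega}\alpha v^2\le2\beta\|v\|_\rho\|\nabla v\|_\rho\le\|v_t\|_\rho\|\nabla v\|_\rho\le\frac12\int_0^T\rho E.$$
This proves the first claim. By Lemma 4, $\int_0^tE\ge(t-D/2)_+\|f\|^2$. Hence
$$\int_0^T\rho E\ge\frac{2e^{-4\beta T}}{T^2}\int_0^T\!\!\int_0^tE(t')\,dt'dt\ge e^{-4\beta T}\Big(1-\frac D{2T}\Big)^2\|f\|^2.\qquad∎$$

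## 3. Boundedness in all dimensions

We use the Lorentz boost identity
$$u_{x_jf}(y,t)=y_ju_f(y,t)+t\,\partial_jv_f(y,t).$$
It holds because both sides solve the wave equation with data $(x_jf,0)$. For $y\in\partial\Omega$, put $\ell(x)=\nu(y)\cdot(y-x)$, which is positive on $\Omega$. At $(y,t)$ the identity becomes
$$-t\,\partial_\nu v_f=u_{\ell f}=(\nu\cdot y)u_f-\nu\cdot u_{xf}.\tag{12}$$
Define
$$[f]^2=\int_0^\infty\!\!\int_{\partial\Omega}|u_f|^2\,d\sigma\,\frac{dt}t,$$
summing over components if $f$ is vector valued.

**Lemma 6.** *If $\delta>0$ and $f\in C_c^\infty(U)$, then $[f]^2\le N\|f\|^2$, where $N=\frac4{3\delta}(2D/\delta)^n$.*

*Proof.* First suppose that $\{|x|<\delta\}\subset\Omega$ and that $f$ is supported in $\{|x|\le\delta/2\}$. Then $\nu\cdot y\ge\delta$. By (12) and by (10) with $\alpha=0$,
$$2\delta[f]^2\le\|f\|^2+2[f][xf],\qquad\text{hence}\qquad\delta[f]^2\le\|f\|^2+\delta[(x/\delta)f]^2.$$
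Apply this repeatedly to the components of $f_j=(x/\delta)^{\otimes j}f$. We obtain
$$\delta[f]^2\le\sum_{j<J}4^{-j}\|f\|^2+\delta[f_J]^2.$$
Waves starting in $\{|x|\le\delta/2\}$ vanish on $\partial\Omega$ for $t<\delta/2$. Fix an integer $m>n/2$. Sobolev embedding and (8) give
$$[f_J]\le C\|f_J\|_{H^m}\le C_fJ^m2^{-J}\to0.$$
Thus $[f]^2\le\frac4{3\delta}\|f\|^2$.

In general, take a maximal $\delta/2$-separated set in $U$. The balls of radius $\delta/4$ about its points are disjoint and lie in $\Omega$. By the isodiametric inequality there are at most $(2D/\delta)^n$ of them. The balls of radius $\delta/2$ cover $U$. Split $f$ by a subordinate partition of unity $\chi_i\ge0$, and use Cauchy–Schwarz and $\sum\chi_i^2\le1$. ∎

Place the origin in $\Omega$. By (12) and Lemma 6,
$$\|\sqrt t\,\partial_\nu v_f\|_{L^2(\partial\Omega\times(0,\infty))}\le2D\sqrt N\|f\|.$$
From $v_f(y,t)^2\le\frac{t^2}2\int_0^\infty u_f(y,t')^2\,dt'/t'$ we also get
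$$\|\sqrt t\,v_f\|_{L^2(\partial\Omega\times(0,T))}\le8^{-1/2}T^2\sqrt N\|f\|.$$
So if $|w|\le1$ and $w=0$ for $t>T$, then
$$|Q_w(f,h)|\le N\big(4D+T^2\|\alpha\|_\infty\big)\|f\|\|h\|.\tag{13}$$
The form $Q_1$ is also bounded on $L^2(U)$: use (13) on $(0,2D)$ and (8) on $(2D,\infty)$.

Lemma 6 further gives $\|B_Tg\|_{L^2(U)}\le2\sqrt N\,\|\sqrt t\int_0^tg\|_{L^2(\partial\Omega\times(0,T))}$ for arbitrary $g$. Hence, when $\delta>0$, formula (6) is stable under $L^2$ perturbations of the data.

## 4. Uniform bounds in the plane

### 4.1 The time variable $s=t^2/2$

For the moment $n$ is arbitrary. For $y\in\partial\Omega$, let $m_f\in C_c^\infty(0,\infty)$ be the density of the push-forward of $f\,dx$ under $x\mapsto|x-y|^2/2$. Set
$$F_f(\tau)=\int m_f(s)e^{i\tau s}ds=\int f(x)e^{i\tau|x-y|^2/2}dx.$$
Let $\mathcal I^\gamma$ be the causal Riemann–Liouville integral, with multiplier $(-i\tau+0)^{-\gamma}$. The Poisson–Kirchhoff formula reads
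$$v_f(y,\sqrt{2s})=c_n\,\mathcal I^{(3-n)/2}m_f(s),\qquad c_n=\tfrac12(2\pi)^{(1-n)/2}.$$
By Plancherel,
$$\int_0^\infty u_hv_f\,dt=-\frac{c_n^2}\pi\operatorname{Im}\int_0^\infty\tau^{n-2}F_f\overline{F_h}\,d\tau.\tag{14}$$
For $n=2$, justify this by inserting $e^{-2\varepsilon s}$ and letting $\varepsilon\downarrow0$. Dominated convergence applies on both sides.

For the rest of this section $n=2$, and $C$ denotes absolute constants. Put $\Lambda=\mathcal I^{-1/2}$. For $w(t)=W(t^2/2)$, formula (12) gives
$$Q_w(f,h)=\frac1{4\pi}\int_{\partial\Omega}\int W\,\Lambda m_h\,\big(\Lambda m_{\ell f}-\alpha\,\mathcal I^{1/2}m_f\big)\,ds\,d\sigma.\tag{15}$$

Let $e$ be the counterclockwise unit tangent at $y$. Write points of $\Omega$ as
$$x=y+r\cos\theta\,e-r\sin\theta\,\nu,\qquad0<\theta<\pi.$$
Then $\ell=r\sin\theta$ and $a:=e\cdot(y-x)=-r\cos\theta$. Also $m_f=\int_0^\pi f\,d\theta$, so $\|m_f\|^2\le\pi\|f\|^2$. Primes denote the same quantities at a second point $x'$. Put
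$$\psi=\frac{r^2-r'^2}2,\qquad p=\frac{a+a'}{\ell+\ell'}.$$

Fix $f,h\in C_c^\infty(\Omega)$. For a smooth real kernel $P(x,x')$, possibly depending on $y$, define
$$S[P]=\operatorname{Im}\int_0^\infty\!\!\iint P\,e^{i\tau\psi}f(x)h(x')\,dx\,dx'\,d\tau.$$
The inner integral decays rapidly in $\tau$, because $\nabla_x\psi=x-y\ne0$. We use two rules.

**(S1)** If $P/\psi$ is smooth, then $S[P]=\iint(P/\psi)f(x)h(x')\,dx\,dx'$.

**(S2)** Suppose $P$ is a positive superposition of real kernels $\phi(x)\phi(x')$. Then $|S[P]|^2\le\mathcal E_P(f)\mathcal E_P(h)$, where
$$\mathcal E_P(f)=\pi\int_0^\infty\!\!\iint P(r,\theta;r,\theta')f(r,\theta)f(r,\theta')\,d\theta\,d\theta'\,r\,dr.$$

Rule (S1) follows from $\psi e^{i\tau\psi}=-i\partial_\tau e^{i\tau\psi}$. Rule (S2) follows from Cauchy–Schwarz and $\int_0^\infty|F_{\phi f}|^2d\tau=\pi\|m_{\phi f}\|^2$.

For $j=1,2$ we have $(\ell+\ell')^{-j}=\int_0^\infty\eta^{j-1}e^{-\eta\ell}e^{-\eta\ell'}d\eta$, so these kernels have the form required in (S2).

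### 4.2 A curvature identity and its estimate

In this subsection $\partial\Omega$ is smooth with curvature $\kappa>0$. Write $\nu=(\cos\varphi,\sin\varphi)$, so that $\kappa\,d\sigma=d\varphi$.

**Lemma 7.** *For smooth real $Z(y,x,x')$,*
$$Y[Z]:=\operatorname{Re}\int_{\partial\Omega}\int_0^\infty\!\!\iint\tau(\ell-\ell')Z\,e^{i\tau\psi}f(x)h(x')\,dx\,dx'd\tau\,d\sigma=\int_{\partial\Omega}S\big[p\,\partial_\sigma Z-\kappa(1+p^2)Z\big]\,d\sigma.$$

*Proof.* The Frenet equations give $\partial_\sigma a=1-\kappa\ell$ and $\partial_\sigma\ell=\kappa a$. Hence
$$\partial_\sigma\psi=a-a',\qquad\partial_\sigma p=\frac2{\ell+\ell'}-\kappa(1+p^2).$$
Since $r^2=a^2+\ell^2$, we have $\ell-\ell'=2\psi/(\ell+\ell')-p(a-a')$. Therefore
$$i\tau(\ell-\ell')e^{i\tau\psi}=\partial_\tau\Big(\frac{2\tau e^{i\tau\psi}}{\ell+\ell'}\Big)-\partial_\sigma\big(pe^{i\tau\psi}\big)-\kappa(1+p^2)e^{i\tau\psi}.$$
Multiply by $Zf(x)h(x')$, integrate, and take imaginary parts. The first term on the right contributes zero. Integrate the second by parts along the closed curve. ∎

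**Lemma 8.** *Let $Z=\phi_1(y,x)\phi_2(y,x')$ be smooth, with $|\phi_i|\le1$. Then*
$$\int_0^{2\pi}\big|S[(1+p^2)Z]\big|\,d\varphi\le37\cdot8\pi^2\,\|f\|\|h\|.$$

*Proof.* Our bounds at fixed $y$ involve only $|f|$ and $|h|$, so we may take $Z=1$. Split
$$1+p^2=P_0+P_1,\qquad P_0=\frac{2(rr'+aa'+\ell\ell')}{(\ell+\ell')^2},\qquad P_1=\frac{(r-r')^2}{(\ell+\ell')^2}.$$

*Step 1: the kernel $P_1$.* We have $|P_1/\psi|\le2(\ell+\ell')^{-2}$. By (S1),
$$|S[P_1]|\le2\int_0^\infty\Phi_f(\eta)\Phi_h(\eta)\,d\eta,\qquad\Phi_f(z)=z^{1/2}\int|f(x)|e^{-z\ell(x)}dx.$$
Since $|f|$ is Lipschitz with compact support in $\{\ell>0\}$, the function $\Phi_f$ lies in the Hardy space of the right half-plane. The Fejér–Riesz inequality gives
$$\int_0^\infty|\Phi_f(\eta)|^2d\eta\le\frac12\int_{\mathbb R}|\Phi_f(i\lambda)|^2d\lambda=\frac12\int_{\mathbb R}|\lambda|\,\big|\widehat{|f|}(\lambda\nu)\big|^2d\lambda.$$
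By Plancherel, the right side integrates over $\varphi$ to $4\pi^2\|f\|^2$. Hence $\int|S[P_1]|\,d\varphi\le8\pi^2\|f\|\|h\|$.

*Step 2: a Schur test on each circle.* Rule (S2) applies to $P_0$. For $r=r'$ we have $P_0=\sin^{-2}\frac{\theta+\theta'}2$.

Fix $y$ and a circle of radius $r$ about $y$ that meets $\Omega$. Let $\theta_0$ and $\theta_1$ be the infimum and supremum of the angles of its points in $\Omega$. Strict convexity gives $0<\theta_0<\theta_1<\pi$. Put $\zeta=\tan(\theta/2)$ and $\zeta_i=\tan(\theta_i/2)$. Then
$$\frac{d\theta\,d\theta'}{\sin^2\frac{\theta+\theta'}2}=\frac{4\,d\zeta\,d\zeta'}{(\zeta+\zeta')^2}.$$
Use the Schur weight $\varpi(\zeta)=\zeta/\sqrt{(\zeta-\zeta_0)(\zeta_1-\zeta)}$. Since $\zeta'\le\zeta+\zeta'$,
$$\int_{\zeta_0}^{\zeta_1}\frac{\varpi(\zeta')\,d\zeta'}{(\zeta+\zeta')^2}\le\int_{\zeta_0}^{\zeta_1}\frac{d\zeta'}{(\zeta+\zeta')\sqrt{(\zeta'-\zeta_0)(\zeta_1-\zeta')}}=\frac\pi{\sqrt{(\zeta+\zeta_0)(\zeta+\zeta_1)}}=\frac{\pi\sqrt{q_0q_1}}\zeta\,\varpi(\zeta),$$
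where
$$q_i=\frac{|\zeta-\zeta_i|}{\zeta+\zeta_i}=\frac{\sin\frac{|\theta-\theta_i|}2}{\sin\frac{\theta+\theta_i}2}\le1.$$
As $d\zeta/\zeta=d\theta/\sin\theta$, the Schur test yields
$$\mathcal E_{P_0}(f)\le4\pi^2\int_\Omega f(x)^2\,\frac{\sqrt{q_0q_1}}{\sin\theta}\,dx.\tag{16}$$

*Step 3: integration over the boundary.* Fix $x\in\Omega$, and regard $\theta,\ell,q_0,q_1$ as functions of $\varphi$. We claim that
$$\int_0^{2\pi}\frac{\sqrt{q_0q_1}}{\sin\theta}\,d\varphi\le72.\tag{17}$$
We use two facts. First, $d\ell/d\varphi=a=-\ell\cot\theta$. Second, $\varphi+\theta$ is increasing, because $\varphi+\theta-\pi/2$ is the polar angle of $y-x$.

The set where $\pi/12\le\theta\le11\pi/12$ contributes at most $2\pi/\sin(\pi/12)<24.3$ to (17).

Divide $[0,2\pi]$ into eight intervals of length $\pi/4$. Let $\mathcal A$ be one of them, let $\ell_*=\min_{\mathcal A}\ell$, and let $\mathcal A_0=\{\varphi\in\mathcal A:\theta<\pi/12\}$.

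For $\varphi\in\mathcal A_0$, let $x_0\in\overline\Omega$ be the point with polar coordinates $(r,\theta_0)$. The chord $x_0-x$ makes the angle $(\theta+\theta_0)/2<\pi/12$ with $\nu(\varphi)$. It therefore makes an angle at most $\pi/3$ with $\nu(\tilde\varphi)$ for every $\tilde\varphi\in\mathcal A$. Thus
$$\tfrac12|x_0-x|\le(x_0-x)\cdot\nu(\tilde\varphi)\le\ell(\tilde\varphi).$$
Since $2r\sin\frac{\theta+\theta_0}2\ge2r\sin\frac\theta2\ge\ell$, we obtain
$$q_0=\frac{|x_0-x|}{2r\sin\frac{\theta+\theta_0}2}\le\frac{2\ell_*}\ell\qquad\text{on }\mathcal A_0.$$
By the second fact, $\theta<\pi/3$ on the part of $\mathcal A$ to the left of any point of $\mathcal A_0$. By the first fact, $\ell$ is decreasing there. Hence
$$\int_{\mathcal A_0}\frac{\sqrt{q_0}}{\sin\theta}\,d\varphi\le\frac{\sqrt{2\ell_*}}{\cos(\pi/12)}\int_{\ell_*}^\infty\frac{d\ell}{\ell^{3/2}}=\frac{2\sqrt2}{\cos(\pi/12)}<2.93.$$
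The set where $\theta>11\pi/12$ is treated in the same way, reversing the orientation and using $q_1$. The total is less than $24.3+16\cdot2.93<72$. This proves (17).

By (S2), (16) and (17), $\int|S[P_0]|\,d\varphi\le36\cdot8\pi^2\|f\|\|h\|$. Adding Step 1 proves the lemma. ∎

**Lemma 9.** *For each $y$, $|S[r/(\ell+\ell')]|\le C\|f\|\|h\|$. The same holds with $r'$ in place of $r$.*

*Proof.* Write $r=\sqrt{rr'}+\sqrt r(\sqrt r-\sqrt{r'})$. Apply (S2) to the first part. On a circle its kernel is $(\sin\theta+\sin\theta')^{-1}$. This is bounded on $L^2(0,\pi)$ by Hilbert's inequality, because $\sin\theta\ge\frac2\pi\min(\theta,\pi-\theta)$.

Apply (S1) to the second part. The resulting kernel has modulus at most
$$\frac2{(r+r')(\ell+\ell')}\le\frac2{(|a|+|a'|)(\ell+\ell')}.$$
It is bounded by Hilbert's inequality in each of the Cartesian coordinates $a$ and $\ell$. ∎

### 4.3 Bounds for the forms

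Now let $\Omega\subset\mathbb R^2$ be any bounded convex domain. We estimate the terms containing $\alpha$ directly. For $\alpha=0$,
$$Q_w(f,h)=-2\int_0^\infty w\int_\Omega\operatorname{div}(u_h\nabla v_f)\,dx\,dt.$$
This expression is continuous under Hausdorff convergence of convex bodies, by (8). So for $\alpha=0$ it suffices to prove uniform bounds on smooth domains with $\kappa>0$.

**Lemma 10.** $|Q_1(f,h)-\langle f,h\rangle|\le(37+\frac14\|\alpha\|_{L^1})\|f\|\|h\|$.

*Proof.* By (14), the term containing $\alpha$ equals $\frac1{4\pi^2}\int\alpha S[1]\,d\sigma$. By (S2), $|S[1]|\le\pi^2\|f\|\|h\|$.

For $\alpha=0$, use the polarized form of (10), then (15) and Plancherel. This gives
$$Q_1(f,h)-\langle f,h\rangle=\tfrac12\big(Q_1(f,h)-Q_1(h,f)\big)=\frac1{8\pi^2}Y[1].$$
Apply Lemmas 7 and 8. ∎

**Lemma 11.** *For the weight in (5), $|Q_w(f,h)|\le C(1+T\|\alpha\|_\infty)^2\|f\|\|h\|$.*

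*Proof.* We first consider weights $w(t)=W(t^2/2R^2)$, where $R>0$ and $W$ lies in the Sobolev space $H^2(\mathbb R)$ with support in $[-1,1]$. We claim that
$$|Q_w(f,h)|\le C(1+R\|\alpha\|_\infty)\|W\|_{H^2}\|f\|\|h\|.\tag{18}$$
By scaling and density, assume that $R=1$, that $W$ is smooth, and that $\|W\|_{H^2}=1$.

*Localization.* Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. By causality, each function $m$ in (15) may be replaced by $\chi m$. Let $\|f\|_y$ be the $L^2$ norm of $f$ on $\{|x-y|\le2\}$. Then
$$\|\chi m_f\|+\|\chi m_{\ell f}\|\le C\|f\|_y.$$
A convex curve has length at most $4\pi$ inside a disc of radius $2$, so $\int_{\partial\Omega}\|f\|_y^2\,d\sigma\le4\pi\|f\|^2$. Any term bounded at fixed $y$ by $C\|f\|_y\|h\|_y$ therefore contributes at most $C\|f\|\|h\|$.

*The term containing $\alpha$.* At fixed $y$ it is at most
$$C|\alpha|\,\|\Lambda(\chi m_h)\|_{H^{-1/2}}\|W\mathcal I^{1/2}(\chi m_f)\|_{H^{1/2}}\le C\|\alpha\|_\infty\|f\|_y\|h\|_y.$$
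Here we used that $\mathcal I^{1/2}$ maps $L^2(0,2)$ boundedly into $H^{1/2}_{\rm loc}(\mathbb R)$. From now on take $\alpha=0$.

*The symmetric part.* By (9), $|Q_w(f,f)|\le\|\partial_tw\|_{L^1}\|f\|^2\le C\|f\|^2$. Polarization bounds the symmetric part of $Q_w$.

*The antisymmetric part.* For real $\tau_1,\tau_2$,
$$|\tau_1|^{1/2}\big|(-i\tau_2)^{1/2}-(-i\tau_1)^{1/2}\big|\le|\tau_2-\tau_1|,$$
because the arguments of the two roots differ by at most $\pi/2$. Also $\int|\tau||\hat W(\tau)|\,d\tau\le C$. Young's inequality then gives
$$|\langle\Lambda m_1,W\Lambda m_2\rangle-\langle\Lambda m_1,\Lambda(Wm_2)\rangle|\le C\|m_1\|\|m_2\|.$$
In both $Q_w(f,h)$ and $Q_w(h,f)$, use this to move $W$ inside the factor containing $f$. By Plancherel,
$$Q_w(f,h)-Q_w(h,f)=\frac1{4\pi^2}Y[Z]+O(\|f\|\|h\|),\qquad Z=W(r^2/2)\chi(r'^2/2).$$
Apply Lemma 7. The curvature term is bounded by Lemma 8. For the other term, with dots denoting derivatives,
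$$p\,\partial_\sigma Z=\frac{(a/r)\,r+(a'/r')\,r'}{\ell+\ell'}\Big(a\,\dot W(r^2/2)\chi(r'^2/2)+a'\,W(r^2/2)\dot\chi(r'^2/2)\Big).$$
This is a sum of four terms. Each is $r/(\ell+\ell')$ or $r'/(\ell+\ell')$ times $\phi_1(x)\phi_2(x')$, where $|\phi_i|\le C$ and $\phi_i$ is supported within distance $2$ of $y$. Lemma 9 bounds each by $C\|f\|_y\|h\|_y$. This proves (18).

*The weight in (5).* It is $C^{1,1}$ on $[0,\infty)$, vanishes for $t\ge T$, and satisfies $T^i|\partial_t^iw|\le C(1+\beta T)$ for $i\le2$. With $R_j=2^{1-j}T$, write, for $t>0$,
$$w=w(0)\chi(t/T)+\sum_{j\ge0}\big(w-w(0)\chi(t/T)\big)\big(\chi(t/R_j)-\chi(2t/R_j)\big).$$
The first term is constant near $t=0$, so it has the form required for (18), with $R=2T$ and $\|W\|_{H^2}\le C$.

The $j$th summand is supported in $[R_j/2,2R_j]$, and its first factor vanishes at $t=0$. It has the required form with $R=2R_j$ and $\|W\|_{H^2}\le C2^{-j}(1+\beta T)$. Summing (18) proves the lemma. ∎

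## 5. Proofs of the main results

**Proof of Theorem 1.** The bounds on $A$ are (13) and Lemma 11.

(a) Coercivity is Lemma 5, and it extends to $L^2(U)$ by density. It gives
$$\|I-\mu A\|^2\le1-2\mu c+\mu^2L^2=1-c^2/L^2,\qquad\|e^{-sA}\|\le e^{-cs}.$$
Since $B_Tg=Af$,
$$f-\mu\sum_{j<J}(I-\mu A)^jB_Tg=(I-\mu A)^Jf,\qquad f-\int_0^Se^{-sA}B_Tg\,ds=e^{-SA}f.$$
This proves (6) and both error bounds.

(b) Let $h\in L^2(U)$ and $G=\mathcal R(h,0)$. Lemma 5, (11) and density give
$$\langle Ah,h\rangle\ge\frac12\int_0^T\rho(t)\iint_{s>H(\omega)-t}|G|^2\,ds\,d\omega\,dt.$$
Suppose the left side vanishes. Then $G=0$ for $s>H(\omega)-D/2$. Fractional integration from $s=+\infty$ shows that the Radon transform of $h$ vanishes there. By evenness it also vanishes for $s<D/2-H(-\omega)$. Since $H(\omega)+H(-\omega)\le D$, it vanishes almost everywhere, so $h=0$.

Hence $A^*$ is injective and $A$ has dense range. The operators $\varepsilon(\varepsilon+A)^{-1}$ are contractions and tend to zero on that range. They therefore tend to zero strongly. Finally,
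$$\int_0^\infty e^{-s(\varepsilon+A)}Af\,ds=f-\varepsilon(\varepsilon+A)^{-1}f\to f.$$

(c) Since $2T<D$, the domain contains a closed segment $[x_0-T\omega,x_0+T\omega]$ with $|\omega|=1$. Choose a nonzero smooth $\phi$ supported in a ball about $x_0$ so small that its closed translates by $t\omega$, $|t|\le T$, stay in $\Omega$.

Let $f_k$ be $\phi(x)\cos(k\,\omega\cdot x)$, normalized in $L^2$. In the standard geometric optics expansion with phases $\omega\cdot x\mp t$, every amplitude is supported in $\operatorname{supp}\phi\pm t\omega$. Thus $u_{f_k}$ and all its derivatives are $O(k^{-\infty})$ on $\partial\Omega\times[0,T]$. ∎

**Proof of Theorem 2.** Boundedness follows from Section 3 and Lemma 10, and Lemma 10 is the estimate (7). By (10), $\langle Kf,f\rangle=0$, so $K^*=-K$. Hence $\|Bg\|^2=\|f\|^2+\|Kf\|^2$. For $\mu=(1+k^2)^{-1}$ and $h\in L^2(U)$,
$$\|(I-\mu BM)h\|^2=(1-\mu)^2\|h\|^2+\mu^2\|Kh\|^2\le\frac{k^2}{1+k^2}\|h\|^2.$$
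The series telescopes as in Theorem 1(a). ∎

**Proof of Proposition 3.** On an ellipsoid, $BM=I$ when $\alpha=0$ [2]. We must therefore decide when $\int_{\partial\Omega}\alpha\int_0^\infty u_hv_f\,dt\,d\sigma$ vanishes for all $f,h$. Put
$$\mathcal W(x,\xi)=\int f(x+z/2)h(x-z/2)e^{-iz\cdot\xi}dz.$$
This is Schwartz in $\xi$ and compactly supported in $x\in\Omega$. Moreover
$$F_f\overline{F_h}(\tau)=\int\mathcal W(x,\tau(y-x))\,dx.$$
Substitute $\xi=\tau(y-x)$, for which $d\xi=\tau^{n-2}(\nu\cdot\xi)\,d\tau\,d\sigma$. By (14), the integral in question is a nonzero multiple of
$$\iint\Gamma(x,\xi)\operatorname{Im}\mathcal W(x,\xi)\,d\xi\,dx,\qquad\Gamma(x,\xi)=\frac{\alpha(y)}{\nu(y)\cdot\xi},$$
where $y$ is the exit point of the ray from $x$ in direction $\xi$. Since $\operatorname{Im}\mathcal W$ is odd in $\xi$, this vanishes if $\Gamma$ is even in $\xi$.

Conversely, suppose it vanishes for all $f,h$. Sums of tensor products are dense in $C_c^\infty(\Omega\times\Omega)$. So we may replace $f(x+z/2)h(x-z/2)$ by $\phi(x)\eta(z)$, with $\phi\in C_c^\infty(\Omega)$ and $\eta$ supported near $0$. Then the Fourier transform of the odd part of $\int\phi(x)\Gamma(x,\cdot)\,dx$ vanishes near $0$. It is homogeneous, so it vanishes everywhere. By continuity, $\Gamma$ is even in $\xi$.

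Write $\Omega=\{x\cdot\Sigma x<1\}$ with $\Sigma$ symmetric positive definite. Then $\nu(y)=(\nu\cdot y)\Sigma y$. The endpoints $y_\pm$ of a chord parallel to $\xi$ satisfy Joachimsthal's relation
$$\Sigma y_+\cdot\xi=-\Sigma y_-\cdot\xi,$$
because $\Sigma(y_++y_-)\cdot(y_+-y_-)=0$. Thus $\Gamma$ is even exactly when $\alpha/(\nu\cdot y)$ takes the same value at the two ends of every chord, that is, when it is constant. ∎

**Dirichlet data.** Take $\alpha=0$ and define $B_w^{\rm Dir}g=\nabla\cdot B(\nu wg)$. For $w=1$ this is the Dirichlet backprojection of [1, 4]. By (2),
$$\langle B_w^{\rm Dir}u_f,h\rangle=-2\iint w\,u_f\,\partial_\nu v_h\,d\sigma\,dt=Q_w(h,f).$$
So the map $f\mapsto B_w^{\rm Dir}u_f$ is the adjoint of the operator for Neumann data. It has the same norm and the same quadratic form, and Theorems 1 and 2 hold for it with the same constants.
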